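\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\J{{\mathcal J}}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\def\vt{\vartheta}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Analytic hypoellipticity in the sense of germs]{Necessary and Sufficient Conditions for Analytic Hypoellipticity of Sums of Squares of Hanges' Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bove, Derridj and Tartakoff proved that
$$P=\Delta_t+|t|^2\sum a_{ij}X_iX_j+\sum b_{ij}Y_iY_j$$
is analytic hypoelliptic in the sense of germs if the $Y_j$ have compact leaves and satisfy a commutation relation. We remove the first hypothesis, weaken the second, and prove a converse. For one field $Y$ with compact orbits, $Y(0)=0$ and $Y'(0)\ne0$, the operator is analytic hypoelliptic at the origin if and only if $Y$ is an infinitesimal rotation, up to an analytic change of coordinates and a nonvanishing factor. For a regular foliation by compact leaves the exact condition is finite holonomy. These results hold in all dimensions and for each choice of the coefficients. When the condition fails, the optimal Gevrey exponent is $2$.
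\end{abstract}
\maketitle

\section{Introduction and Results}

Hanges \cite{H} showed that
$$P_H=\partial_t^2+t^2\Delta_x+(x_1\partial_2-x_2\partial_1)^2$$
is analytic hypoelliptic in the sense of germs at $0\in\R^3$: if $P_Hu$ is analytic near the origin, then so is $u$. The Baouendi--Goulaouic operator $\partial_t^2+t^2\partial_x^2+\partial_y^2$ lacks this property, and neither operator has a symplectic characteristic variety. Bove, Derridj and Tartakoff \cite{BDT} traced the difference to the compact orbits of the rotation. They extended Hanges' result to a class of operators of the form
\begin{equation}\label{P}
P=\Delta_t+|t|^2\sum_{i,j}a_{ij}(t,x)X_iX_j+\sum_{i,j=1}^sb_{ij}(t,x)Y_iY_j+P'.
\end{equation}
For us $t\in\R^\ell$, $\ell\ge1$, and $x$ lies in an analytic manifold $M$ of dimension $k$. The $X_i$ and $Y_j$ are vector fields on $M$, and the $X_i$ span every tangent space (as the a priori estimate in \cite{BDT} also requires). The matrices $a,b$ are symmetric and positive definite, and $P'$ is a linear combination of $1$, $t_mX_i$ and $Y_j$. All coefficients are real and analytic.

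In \cite{BDT}, $M\subset\R^k$ and $P'=0$, and there are two hypotheses. The $Y_j$ have compact integral manifolds, and for some elliptic second order operator $\Lambda$ in $x$ each $[\Lambda,Y_j]$ is \emph{quadratic} in the fields $Y$, $\partial_t$, $tX$. Other sufficient conditions, for germs or on tori, are given in \cite{CHi,CH,BT,BC,BRC}. In the negative direction there are M\'etivier's theorems \cite{M1,M2} and the propagation of analytic singularities along Hamilton leaves \cite{GSS,Sj}. These do not decide which operators \eqref{P} behave like $P_H$, since analytic hypoellipticity on arbitrary open sets already fails for $P_H$.

The answer turns out to be quite rigid. Replace the rotation in $P_H$ by
$$x_2\partial_1-x_1^3\partial_2\qquad\text{or}\qquad x_1\partial_2-x_2\partial_1+|x|^{2m}(x_1\partial_1+x_2\partial_2).$$
The first field has only compact orbits, and the second agrees with the rotation to arbitrarily high order. We shall see that Hanges' theorem fails for both, even in every Gevrey class of order less than $2$.

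Let $K\subset M$ be compact and let $G^\sigma$ be the Gevrey class, so that $G^1=C^\omega$. We call $P$ \emph{$G^\sigma$ hypoelliptic at $K$} if every distribution $u$ with $Pu\in G^\sigma$ near $\{0\}\times K$ is itself $G^\sigma$ near $\{0\}\times K$. This always holds for $\sigma\ge2$ \cite{DZ}. We identify a field $Y$ with the function $\langle Y(x),\xi\rangle$, and write $g^*(x,\xi)=|\xi|_g^2$ for a metric $g$. Our sufficient condition is the following.

\begin{itemize}
\item[(R)] Near $K$ there are an analytic Riemannian metric $g$ and analytic vector fields $W_{jl}$ with $\{g^*,Y_j\}=\sum_lW_{jl}Y_l$.
\end{itemize}

This condition comes from the theory of Riemannian foliations; see \cite{NS}. It is only \emph{linear} in the $Y_l$. It follows from the hypothesis of \cite{BDT} on taking for $g^*$ the symbol of $\Lambda$ at $t=0$.

The $Y_j$ are \emph{involutive} if their brackets are locally combinations of the $Y_j$ with analytic coefficients. The rank may vary. The Hamilton fields $H_{Y_j}$ then preserve
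$$\Sigma=\{(x,\xi):\ \xi\ne0,\ Y_1(x,\xi)=\dots=Y_s(x,\xi)=0\},$$
and we call their orbits in $\Sigma$ the \emph{Hamilton leaves}. Our necessary condition is the following.

\begin{itemize}
\item[(B)] For every neighborhood $V$ of $K$ there are a neighborhood $V'$ of $K$ and a constant $C$ such that each Hamilton leaf meeting $T^*V'$ lies in $T^*V$ and satisfies $\sup|\xi|\le C\inf|\xi|$.
\end{itemize}

\begin{theorem}\label{suff}
If $K$ is invariant under the flows of the $Y_j$ and {\rm(R)} holds, then $P$ is $G^\sigma$ hypoelliptic at $K$ for all $\sigma\ge1$.
\end{theorem}

Applied to each leaf, this contains the theorem of \cite{BDT}.

\begin{theorem}\label{nec}
Let the $Y_j$ be involutive. If $P$ is $G^\sigma$ hypoelliptic at $K$ for some $\sigma\in[1,2)$, then {\rm(B)} holds.
\end{theorem}

Recall that $\lambda\in\mathbb C^k$ satisfies \emph{Bruno's condition} if $\sum_p2^{-p}\log(1/\omega_p)<\infty$, where $\omega_p$ is the least nonzero value of $|\langle m,\lambda\rangle-\lambda_j|$ for $m\in\mathbb N^k$, $2\le|m|\le2^p$. By a \emph{rotation} we mean a skew-symmetric linear vector field. Here is the main result.

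\begin{theorem}\label{main}
Suppose that we are in one of the following cases.
\begin{itemize}
\item[(a)] There is one field $Y$, $K=\{0\}\subset\R^k$, $Y(0)=0$ and $Y'(0)\ne0$. Moreover the orbits near $0$ are compact, or $k\le3$, or the eigenvalues of $Y'(0)$ satisfy Bruno's condition.
\item[(b)] The $Y_j$ span the tangent bundle of a regular foliation with compact leaves, and $K$ is a union of leaves.
\item[(c)] $K=\{0\}\subset\R^k$, and the $Y_j$ vanish at $0$ and span a real Lie algebra which is semisimple or consists of linear fields.
\end{itemize}
Then the following are equivalent.
\begin{itemize}
\item[(i)] Some operator \eqref{P} is $G^\sigma$ hypoelliptic at $K$ for some $\sigma\in[1,2)$.
\item[(ii)] Every operator \eqref{P} is $G^\sigma$ hypoelliptic at $K$ for every $\sigma\ge1$.
\item[(iii)] Condition {\rm(B)} holds.
\item[(iv)] In case {\rm(a)}, $Y$ is a nonvanishing analytic multiple of a rotation in suitable analytic coordinates. In case {\rm(b)}, every leaf in $K$ has finite holonomy. In case {\rm(c)}, all $Y_j$ are rotations in suitable analytic coordinates.
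\end{itemize}
\end{theorem}

In Hanges' dimension $k=2$, Poincar\'e's theorem on centers shows that (iv) in case (a) says that the origin is a nondegenerate center of $Y$. The hypothesis $Y'(0)\neq0$ cannot be dropped; see Section \ref{rem}.

\section{Proof of the sufficient condition}

Let $Z$ be the column of operators $(1,\partial_{t_m},t_mX_i,Y_j)$. Then
\begin{equation}\label{form}
-P=Z^*BZ,
\end{equation}
where $B(t,x)$ is an analytic matrix which is positive definite once its first row and column are deleted. We work on $I=\{|t|<t_0\}$. For small $t_0$, the inequality $\|v\|\le2t_0\|\nabla_tv\|$ makes this form coercive.

Let $\Delta$ be the Laplacian of $g$. The operator $[\Delta,X_i]$ has order two and kills constants, so it is a sum of first order operators composed with the $X_j$. Together with (R) this gives
\begin{equation}\label{inter}
Z\Delta=LZ,\qquad \Delta Z^*=Z^*L^*,
\end{equation}
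where $L-\Delta\,\mathrm{Id}$ is a matrix of analytic first order operators on $M$.

We localize with powers of the Lipschitz function
$$\delta(x)=(\delta_0-\dist_g(x,K))_+,\qquad 0<\delta_0\ll1.$$
It satisfies $Y_j\delta=0$ almost everywhere. Indeed, consider a minimizing geodesic from $K$ to a point $x\notin K$ where the distance is differentiable. Its initial covector annihilates the $Y_j$, because $K$ is invariant. By (R) the functions $Y_j$ solve a linear homogeneous system along the geodesic flow. So the final covector, which is the differential of the distance at $x$, annihilates them too.

We need a weighted form of the inequality of Kotake and Narasimhan \cite{KN}. Norms are $L^2$ norms over $\{\delta>0\}$, and $\nabla^i$ denotes the $x$-derivatives of order $i$ in a fixed finite atlas.

\begin{lemma}\label{KN}
There is $C$ such that, for $j\ge1$, $p\ge0$ and $\lambda\ge C(p+j)$,
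$$\max_{i\le j}\lambda^{-i}\|\delta^{p+i}\nabla^iw\|\le C^j\max_{2i\le j+1}\lambda^{-2i}\|\delta^{p+2i}L^iw\|.$$
\end{lemma}

\begin{proof}
Let $R$ be small and $\mu=j/R$. For $i\le j$ let $[w]_i$ be the maximum of $\mu^{-|\alpha|}\|\partial^\alpha w\|$, $|\alpha|\le i$, on the ball of radius $2R-i/\mu$ about a given point. The interior elliptic estimate on consecutive balls gives
$$[w]_i\le C\big(\mu^{-2}[Lw]_{(i-2)_+}+[w]_{i-1}\big).$$
For $i\ge3$ one applies it to $\partial^\beta w$, $|\beta|\le i-2$, and uses analyticity to bound the norm of $[L,\partial^\beta]w$ by $C\mu^{|\beta|+2}\sum_{l\ge1}(CR)^l[w]_{i-1}$. Iterating, we get $[w]_j\le C^j\max_{2i\le j+1}\mu^{-2i}[L^iw]_0$.

Now cover $\{\delta>0\}$ by balls with centers $x$ and radii $R=j\delta(x)/\lambda$ whose doubles have bounded overlap. On each double the powers of $\delta$ in the statement vary by a factor at most $C^j$. Summing the squared estimates proves the lemma.
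\end{proof}

Suppose that $Pu=f\in G^\sigma$ near $\{0\}\times K$. By H\"ormander's theorem $u$ is smooth there. Put $v=Zu$, and take $\zeta\in C_0^\infty(I)$ equal to $1$ near $0$. Fix an integer $N_0$ and set $\lambda=\Gamma N_0^\sigma$ with $\Gamma$ large. For $N\le N_0$ put
$$m_N=\lambda^{-2N}\|\zeta\delta^{2N}L^Nv\|,\qquad m=\max_{N\le N_0}m_N .$$
We claim that
\begin{equation}\label{rec}
m_N\le C+C\Gamma^{-1}m,
\end{equation}
with $C$ independent of $N$, $N_0$ and $\Gamma$. This is clear for $N=0$.

Let $N\geq1$ and $w=\Delta^Nu$, so that $Zw=L^Nv$. Define $C_0=B$ and $C_{n+1}=L^*C_n-C_nL$. By \eqref{form}, \eqref{inter} and the binomial formula,
$$-\Delta^Nf=Z^*(BZw+G),\qquad G=\sum_{n=1}^N\binom Nn C_nL^{N-n}v.$$
Take the scalar product with $\phi^2w$, where $\phi=\zeta\delta^{2N}$. Coercivity gives
\begin{equation}\label{energy}
\|\phi Zw\|\le C\big(\|\phi\Delta^Nf\|+\|\phi G\|+\|[Z,\phi]w\|\big).
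\end{equation}
The first term on the right is at most $C\lambda^{2N}$.

\subsection{The term $G$}
Since $L$ and $L^*$ have the same scalar principal part, $C_n$ has order at most $n$. It is also a sum of $2^n$ terms $\pm(L^*)^{n-i}BL^i$. Apply these to $(x-x')^\alpha$ and evaluate at $x=x'$. Cauchy's inequalities show that the coefficient of $\partial^\alpha$ in $C_n$ is at most $C^nn^{2n}/\alpha!\le (C')^nn^{2n-|\alpha|}$.

We have $\binom Nn n^{2n-i}\le(eN)^n\lambda^{n-i}$ for $i\le n$. So Lemma \ref{KN}, with $j=n$ and $p=2(N-n)$, yields
$$\lambda^{-2N}\|\phi G\|\le\sum_{n\ge1}(CN/\lambda)^nm\le C\Gamma^{-1}m.$$

\subsection{The term $[Z,\phi]w$}
The $Y_j$ contribute nothing. The derivatives of $\zeta$ are supported where $P$ is elliptic and $u\in G^\sigma$, so they contribute at most $C\lambda^{2N}$. The fields $tX$ contribute at most $CN\|\zeta\delta^{2N-1}tw\|$. Now $tw$ is a first order operator applied to the functions $tX_i\Delta^{N-1}u$, which are components of $L^{N-1}v$. By Lemma \ref{KN} with $j=1$, this contribution is at most $CN\lambda^{2N-1}m$.

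This proves \eqref{rec}, so $m\le2C$ for a fixed large $\Gamma$. Lemma \ref{KN} with $p=0$ and $j=2N_0$ now gives $\|\zeta\delta^i\nabla^iu\|\le C^{i+1}i^{\sigma i}$ for all $i$. Hence, near $\{0\}\times K$, the $G^\sigma$ wave front set of $u$ contains no point with $\xi\ne0$. The other points are noncharacteristic, and \cite[Theorem 8.6.1]{Ho} completes the proof of Theorem \ref{suff}.

\section{Proof of the necessary condition}

We show that the Green operator of $P$ connects any two points of a Hamilton leaf. The scheme, a convexified weight followed by Bony's theorem, is the usual one for propagation results (cf.\ \cite{GSS,Sj}). Here $\Sigma$ may be singular, and we must also show that propagation starts at the source.

\subsection{Notation}
Let $V\Subset M$ be a neighborhood of $K$ and $\Omega=I\times V$. Let $\mathcal H$ be the closure of $C_0^\infty(\Omega)$ for the norm $\|Zv\|$. For small $t_0$, \eqref{form} gives a bounded inverse $E:\mathcal H'\to\mathcal H$ of $P$.

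Fix $1/2<\nu<1/\sigma$ and $1<\gamma<1/\nu$. Let $h\to0$ and put $\theta=h^{-\nu}$. A family of functions or operators is \emph{negligible} if its $L^2$ norm is $O(e^{-c\theta})$ for every $c$. We write $\equiv$ for equality modulo such families.

We use the Weyl calculus $a^w=a^w(x,hD_x)$ in the $x$ variables only \cite{Z}. Poisson brackets refer to $\rho=(x,\xi)$. A \emph{cutoff} is an operator $\phi\chi^w\phi$ in a chart of $V$, again denoted by $\chi$. Here $\chi\in G_0^\gamma$ is real and supported in $\xi\ne0$, and $\phi\in G^\gamma_0$ equals $1$ near the projection of $\supp\chi$. It is a cutoff \emph{at $\rho$} if $\chi=1$ near $\rho$.

We use freely the standard pseudolocality of Gevrey operators: a product in which two symbols have disjoint supports, one of them compact, is $O(e^{-ch^{-1/\gamma}})$, even in different charts. Such products are negligible.

Finally, $\Pi$ denotes the operator on $L^2(I)$ which extends by zero, applies the Fourier multiplier $1_{|hD_t|\le1}$, and restricts to $I$.

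Fix $\rho_0=(x_0,\xi_0)\in\Sigma$ over $V$. Let $F$ consist of $\rho_0$ and of all $\rho\in T^*V\setminus0$ for which there do \emph{not} exist $c>0$ and cutoffs $\chi$ at $\rho$, $\chi_0$ at $\rho_0$ with
\begin{equation}\label{small}
\|\chi E\Pi\chi_0\|=O(e^{-c\theta}).
\end{equation}
The set $F$ is closed. By a partition of unity, \eqref{small} holds for some $c$ whenever $\supp\chi\cap F=\emptyset$ and $\supp\chi_0$ is close enough to $\rho_0$.

\begin{proposition}\label{prop}
$F$ is invariant under the flows of the $H_{Y_j}$ in $T^*V$.
\end{proposition}

\subsection{Exponential weights}
Let $\psi=\sum c_le^{il(\rho)}$ be a real trigonometric polynomial on $\R^{2k}$, the $l$ being real linear forms. The operator $\Psi=\psi^w$ is self-adjoint and bounded uniformly in $h$. Let $0\le\vt\le\theta$ and $\epsilon=h\vt$.

\begin{lemma}\label{conj}
If $a\in G_0^\gamma$, then $e^{\vt\Psi}a^we^{-\vt\Psi}\equiv a_\vt^w$, where $a_\vt-a$ is supported within distance $o(1)$ of $\supp da$, and
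$$a_\vt=a-i\epsilon H_\psi a-\tfrac12\epsilon^2H_\psi^2a+O(\epsilon^3+\epsilon h^2)\quad\text{in }C^\infty.$$
If $c\in\R$ and $\psi<c$ on $\supp a$, then $\|e^{\vt\Psi}a^w\|\le Ce^{c\vt}$.
\end{lemma}

\begin{proof}
We have exactly $[\Psi,a^w]=-ih(\mathcal Da)^w$, where
$$\mathcal Da(\rho)=\sum_l ic_le^{il(\rho)}\,\frac{a(\rho+hH_l/2)-a(\rho-hH_l/2)}h=H_\psi a+O(h^2).$$
Each difference quotient is an average of translates of $H_la$. Hence $|\partial^\alpha\mathcal D^na|\le C_\alpha^{n+1}n!^\gamma$. Put $a_\vt=\sum_{n<\theta}(-i\epsilon)^n\mathcal D^na/n!$. The remainder in Taylor's formula for the conjugated operator has norm at most $e^{C\theta}(h\theta^\gamma)^\theta$, which is negligible because $\nu\gamma<1$. The expansion and the support property follow from $h\theta^\gamma\to0$.

For the last assertion choose $\chi\in G^\gamma_0(\{\psi<c\})$ equal to $1$ near $\supp a$. Let $v=e^{\vt\Psi}a^wu$ with $\|u\|=1$. Then $v\equiv\chi_\vt^wv$. For large $C$ the symbol $c-\psi+C|1-\chi_\vt|^2$ has a positive lower bound, so G\aa rding's inequality gives
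$$\langle(\Psi-c)v,v\rangle\le C\|(1-\chi_\vt^w)v\|^2\equiv0.$$
Now integrate the derivative of $e^{-2c\vt}\|v\|^2$ with respect to $\vt$.
\end{proof}

The construction is linear in $a$, so it may be differentiated with respect to the parameter $t$.

\subsection{A Carleman estimate}
Bony's theorem \cite[\S8.5]{Ho} says that a closed set is invariant under a smooth vector field if the field annihilates $d\psi_0$ wherever the restriction of a smooth function $\psi_0$ to the set has a local maximum. To prove Proposition \ref{prop} we therefore suppose that $\psi_0|_F$ has a local maximum $0$ at $\rho_1\in F$, and that the numbers
$$e_j=\{Y_j,\psi_0\}(\rho_1)$$
are not all zero. We seek a contradiction.

We may assume that $\psi_0\le-|\rho-\rho_1|^2$ on $F$ near $\rho_1$. Let $\psi$ be a trigonometric polynomial with the same $2$-jet at $\rho_1$ as $\psi_0+N\psi_0^2/2$, where $N$ is a large constant. In a small neighborhood $W$ of $\rho_1$ we have
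\begin{equation}\label{neg}
\psi<0\quad\text{on }F\cap W\setminus\{\rho_1\}.
\end{equation}
Let $\J$ be the ideal of smooth functions generated by the $t_m$ and the $Y_j$. In a chart,
$$-h^2P=-h^2\Delta_t+(q+hq_1+h^2q_0)^w,$$
where $q=|t|^2\sum a_{ij}X_iX_j+\sum b_{ij}Y_iY_j$ and $q_1\in\J$. Elements of $\J$ are $O(\sqrt q)$ on $I\times W$. Multiply $q,q_1,q_0$ by a $G_0^\gamma$ function of $\rho$ equal to $1$ near $\overline W$, keep their names, and call the resulting operator $Q$. Let $Q_\vt$ be obtained from $Q$ by replacing each symbol $a$ by $a_\vt$.

\begin{lemma}\label{carl}
For suitable $N$ and $W$ the following holds. Let $\vt=c\theta$ with $0<c\le1$, and let $\kappa$ be bounded in $C_0^\infty(W)$. For small $h$ and $v\in(H^2\cap H_0^1)(I;L^2(\R^k))$,
$$h\epsilon^3\|v\|^2\le C\|Q_\vt v\|^2+C\|(1-\kappa^w)v\|^2 .$$
\end{lemma}

\begin{proof}
Note that $\epsilon\to0$ and $h=o(\epsilon^2)$. If $\rho_1\notin\Sigma$, then $q$ has a positive lower bound on $I\times W$, and G\aa rding's inequality suffices. So let $\rho_1\in\Sigma$. Write $q_\vt=\alpha+i\epsilon\beta$ with real symbols
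$$\alpha=q-\epsilon^2r+O(\epsilon^3),\qquad \beta=H_q\psi+O(\epsilon^2),\qquad r=\tfrac12H_\psi^2q.$$
On $I\times W$,
$$\{\alpha,\beta\}=H_q^2\psi+\epsilon^2\{H_q\psi,r\}+O(\epsilon^2\sqrt q+\epsilon^3).$$

Involutivity gives $\{\J,\J\}\subset\J$. Hence $H_q$ maps smooth functions into $\J$, and $\J$ into $\J^2$. It follows that $|H_q^2f|\le C(|\nabla f|+|\nabla^2f|)q$ for any $f(\rho)$. Also
$$H_q^2(\psi_0+N\psi_0^2/2)=(1+N\psi_0)H_q^2\psi_0+N(H_q\psi_0)^2,$$
and the coefficients of $\partial_tH_q$ lie in $\J$. So, with $C$ independent of $N$ and $W$ small depending on $N$,
$$H_q^2\psi\ge-Cq,\qquad|\nabla_tH_q\psi|^2\le Cq.$$

Next, $r=\sum b_{ij}\{Y_i,\psi\}\{Y_j,\psi\}$ modulo $\J$. At $(0,\rho_1)$ we therefore have $r=r_1:=\sum b_{ij}e_ie_j>0$ and $\{Y_i,r\}=2Nr_1e_i+O(1)$ as $N\to\infty$. Thus at that point
$$\{H_q\psi,r\}=2\sum b_{ij}e_j\{Y_i,r\}=4Nr_1^2+O(1).$$
Passing from $t=0$ to $t\in I$ changes these functions by $O(\sqrt q)$. For large $N$, small $W$ and small $h$ we obtain on $I\times W$
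$$\{\alpha,\beta\}-|\nabla_t\beta|^2\ge2Nr_1^2\epsilon^2-C_0q,\qquad\alpha\ge q/2-3r_1\epsilon^2,$$
with $C_0$ independent of $N$. Put $C_1=2C_0+2$ and fix $N$ so large that
\begin{equation}\label{pos}
p:=\{\alpha,\beta\}-|\nabla_t\beta|^2+C_1\alpha\ge q+3\epsilon^2\quad\text{on }I\times W.
\end{equation}

Let $S=-h^2\Delta_t+\alpha^w$. We have $i[\alpha^w,\beta^w]=h\{\alpha,\beta\}^w+O(h^3)$. An integration by parts in $t$, which has no boundary term, gives
$$2\operatorname{Re}\langle-h^2\Delta_tv,i\epsilon\beta^wv\rangle\ge-\epsilon h\big(\|h\nabla_tv\|^2+\|(\nabla_t\beta)^wv\|^2\big).$$
Consequently
\begin{align*}
\|(S+i\epsilon\beta^w)v\|^2&\ge\|Sv\|^2+\epsilon h\big(\langle p^wv,v\rangle-C_1\langle Sv,v\rangle-Ch\|v\|^2\big)\\
&\ge\epsilon h\big(\langle p^wv,v\rangle-C'h\|v\|^2\big).
\end{align*}
Since $Q_\vt-S-i\epsilon\beta^w=h(q_1+O(\epsilon))^w$, we get
$$2\|Q_\vt v\|^2\ge\epsilon h\big(\langle(p-Ch\epsilon^{-1}|q_1|^2)^wv,v\rangle-Ch\|v\|^2\big).$$
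By \eqref{pos}, the symbol $p-Ch\epsilon^{-1}|q_1|^2+C''|1-\kappa|^2$ is at least $3\epsilon^2$ everywhere if $C''$ is large. The sharp G\aa rding inequality has error $O(h)=o(\epsilon^2)$, and finishes the proof.
\end{proof}

\subsection{Propagation away from the source}
Let $\chi$ be a cutoff at $\rho_1$ supported in $W$, and let $u=E\Pi\chi_0g$. By \eqref{neg}, $\supp d\chi$ is covered by the complement of $F$ and the set $\{\psi<0\}$. Hence
$$Q\chi u\equiv-h^2\Pi\chi\chi_0g+R_1\chi_1u+\chi_2R_2u,$$
where $R_1,R_2$ are bounded, $\supp\chi_1\cap F=\emptyset$, and $\psi<0$ on $\supp\chi_2$.

Choose $\chi_0$ so that \eqref{small} holds for $\chi_1$, and let $\vt_1$ be a sufficiently small fixed multiple of $\theta$. After multiplication by $e^{\vt_1\Psi}$ the last two terms are exponentially small, by \eqref{small} and Lemma \ref{conj}. Apply Lemma \ref{carl} to $v=e^{\vt_1\Psi}\chi u$, which is $H^2$ in $t$ by the equation. Take $\kappa=\tilde\chi_{\vt_1}$, with $\tilde\chi\in G_0^\gamma(W)$ equal to $1$ near $\supp\chi$. Since $h^4\le h\epsilon^3$, we find $c>0$ with
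\begin{equation}\label{est}
\|e^{\vt_1\Psi}\chi E\Pi\chi_0g\|\le C\|e^{\vt_1\Psi}\chi\chi_0g\|+Ce^{-c\vt_1}\|g\|.
\end{equation}
Let $\chi_3$ be a cutoff at $\rho_1$ such that $\chi=1$ and $\psi>-c/2$ near its support. By Lemma \ref{conj}, $e^{-\vt_1\Psi}\chi_3$ and its adjoint have norm $O(e^{c\vt_1/2})$.

If $\rho_1\ne\rho_0$, we may take $\chi\chi_0\equiv0$. Then \eqref{est} gives $\|\chi_3E\Pi\chi_0\|=O(e^{-c\vt_1/2})$, contradicting $\rho_1\in F$.

\subsection{Propagation from the source}
Now let $\rho_1=\rho_0$. We may assume that $\chi_0=1$ near $\supp\chi_3$. Consider the entire family
$$T(z)=e^{z\Psi}\chi E\Pi\chi_3e^{-z\Psi},$$
whose norm depends only on $\operatorname{Re}z$. Taking $g=\chi_3e^{-\vt_1\Psi}w$ in \eqref{est} gives $\|T(\vt_1)\|\le C$. Since cutoffs are supported in $\xi\ne0$, for $v\in\mathcal H$ we have
$$\|\chi v\|^2\le2\|\partial_{t_1}\chi v\|\,\|t_1\chi v\|\le Ch\|Zv\|^2.$$
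This estimate and its dual for $\chi_3$ give $\|T(0)\|\le Ch$. Let $\vt_0=\mu h^{-1/2}$ with $\mu>0$ fixed. Then $\vt_0/\vt_1=O(h^{\nu-1/2})$, so the three lines theorem yields
\begin{equation}\label{three}
\|T(\vt_0)\|\le Ch^{1-\vt_0/\vt_1}\le C'h.
\end{equation}

We contradict this with an approximate solution. Take $x_0=0$. Define $a_0>0$ by $a_0^2=\sum a_{ij}X_iX_j$ at $(0,\rho_0)$, and choose $\mu$ so that $\mu^2r_1=\ell a_0$. For a Schwartz function $w$ put
$$w_h=h^{-(\ell+k)/4}\zeta(t)e^{-a_0|t|^2/2h}e^{i\xi_0\cdot x/h}w(x/\sqrt h),$$
where $\zeta\in G_0^\gamma(I)$ equals $1$ near $0$. Let $\chi_4$ be a cutoff at $\rho_0$ with $\chi_3=1$ near its support, and set $y=\chi_4e^{-\vt_0\Psi}w_h\in C_0^\infty(\Omega)$.

For $|\beta|=\lceil\theta\rceil$ the norm of $(h\partial_t)^\beta Py$ is at most $e^{C\theta}(\sqrt{h\theta}+h\theta^\gamma)^\theta$. Hence $\Pi Py\equiv Py$, and so $\chi E\Pi\chi_3Qy\equiv-h^2y$. By Lemma \ref{conj}, $e^{\vt_0\Psi}y=w_h+O(h^\infty)$, and likewise for $t$-derivatives. Thus \eqref{three} implies
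$$\|w_h\|\le Ch^{-1}\|Q_{\vt_0}w_h\|+O(h^\infty).$$

Let $l_j$ be the Weyl quantization, with $h=1$, of the linear form $dY_j(\rho_0)$. Rescale $(t,x)$ by $\sqrt h$ and use Lemma \ref{conj} with $\epsilon=\mu\sqrt h$. By Taylor's formula, $h^{-1}Q_{\vt_0}$ tends on Schwartz functions to
$$-\Delta_t+a_0^2|t|^2+\sum b_{ij}(0,0)(l_i+i\mu e_i)(l_j+i\mu e_j).$$
The Gaussian has eigenvalue $\ell a_0$, which cancels $-\mu^2r_1$. In the limit,
$$\|w\|\le C\Big\|\sum b_{ij}(0,0)(l_il_j+2i\mu e_il_j)w\Big\|.$$
The $l_j$ commute, since $\{Y_i,Y_j\}(\rho_0)=0$. A metaplectic transformation therefore turns them into linear combinations of the $D_{x_i}$. The last inequality then fails for $w(\eta x)$ as $\eta\to0$. This proves Proposition \ref{prop}.

\subsection{End of the proof of Theorem \ref{nec}}
Embed $M$ analytically in some $\R^d$, by the Morrey--Grauert theorem. Let $V_1\Subset V$ be a neighborhood of $K$. Consider the Banach space $\mathcal B$ of pairs $f=(f_1,f_2)$, where $f_1\in L^2(\Omega)$ vanishes on $I\times V_1$ and $e^{|\cdot|^{1/\sigma}}\hat f_2\in L^2(\R^{\ell+d})$. Put $u=E(f_1+f_2|_\Omega)$.

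By hypothesis $u\in G^\sigma$ near $\{0\}\times K$. By Gevrey regularity for the elliptic Dirichlet problem \cite[Chapter 8]{LM}, also $u\in G^\sigma((\bar I\setminus0)\times V_1)$. Baire's theorem now gives a neighborhood $V_2\subset V_1$ of $K$ and a constant $C$, both independent of $f$, such that
$$|\partial_x^\alpha u|\le C^{|\alpha|+1}\alpha!^\sigma\|f\|_{\mathcal B}\quad\text{on }I\times V_2.$$

Let $\chi$ be a cutoff over $V_2$ supported in $|\xi|>\lambda>0$. Multiply $u$ by an Ehrenpreis cutoff in $x$ of order $n$. The part of the product with frequencies $|hD_x|\ge\lambda$ has norm $O((Chn^\sigma/\lambda)^n)\|f\|_{\mathcal B}$, while $\chi$ is negligible on the lower frequencies. Optimizing in $n$ gives
\begin{equation}\label{high}
\|\chi u\|\le Ce^{-c_0(\lambda/h)^{1/\sigma}}\|f\|_{\mathcal B}+O(e^{-\theta})\|u\|.
\end{equation}
After shrinking $V_2$ and fixing a finite atlas, $c_0>0$ is independent of $\lambda$ and $\chi$. Recall that $\theta=o(h^{-1/\sigma})$. We apply \eqref{high} to the sources $\Pi\chi_0g$, $\|g\|=1$.

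Suppose first that $x_0\in V\setminus\overline V_1$. We may take $f=(\Pi\chi_0g,0)$, so $F$ has no point over $V_2$. By Proposition \ref{prop}, a Hamilton leaf meeting $T^*V_2$ must remain over $\overline V_1$.

Suppose next that $x_0\in\overline V_1$ and $|\xi_0|=1$. Extend $\Pi\chi_0g$ to $\R^{\ell+d}$: omit the restriction in $t$, compose with an analytic retraction onto $M$, and multiply by a $G_0^\gamma$ function on $\R^d$. By nonstationary phase, the part of this extension with $|hD|\ge C_1$ is negligible in every Sobolev norm, where $C_1$ is independent of $\rho_0$. Take the other part for $f_2$, and $f_1=0$. Then $\|f\|_{\mathcal B}\le Ce^{(C_1/h)^{1/\sigma}}$. So \eqref{high} shows that $|\xi|\le C_2$ on the part of $F$ over $V_2$, with $C_2$ independent of $\rho_0$.

By Proposition \ref{prop} and homogeneity, $\sup|\xi|\le C_2\inf|\xi|$ on each Hamilton leaf lying over $V_2$. Finally, apply the first conclusion again with $V_1$ replaced by a neighborhood relatively compact in $V_2$. This gives (B).

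\section{Proof in the case of several vector fields}

In Theorem \ref{main}, (ii) trivially implies (i). The fields are involutive in all three cases, so (i) implies (iii) by Theorem \ref{nec}. It remains to prove (iii)$\Rightarrow$(iv)$\Rightarrow$(ii).

\subsection{Case (b)}\label{hol}
Here $\Sigma$ is the conormal bundle of the foliation without its zero section, and the Hamilton flows act on it by linear holonomy. So (B) bounds the differentials of all holonomy maps between small transversals near $K$ by a constant $C\ge1$.

Let $\phi$ be the holonomy of a loop in a leaf $\mathcal L\subset K$, defined on a closed transversal ball $B_r$ centered on $\mathcal L$. By induction, every iterate $\phi^n$ is defined on $B_{r/C}$ and maps it into $B_r$. A compact leaf meets $B_r$ in a finite set, so every point of $B_{r/C}$ is periodic. By Baire's theorem and analyticity, $\phi$ has finite order.

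A germ of finite order tangent to the identity is the identity. The holonomy group is thus a finitely generated linear torsion group, and it is finite by Schur's theorem.

Conversely, let $\mathcal L$ have finite holonomy. Average an analytic metric on a transversal over the holonomy group. By Reeb's local stability theorem, this defines a holonomy invariant analytic metric on the normal bundle of the foliation near $\mathcal L$. Choose an analytic metric $g$ inducing it. Then $\{g^*,Y_j\}$ vanishes on the conormal bundle. It is therefore a section of the image of the analytic bundle map $(W_l)\mapsto\sum W_lY_l$. This map has constant rank, so (R) holds near $\mathcal L$. Theorem \ref{suff}, applied to every leaf in $K$, gives (ii).

\subsection{Case (c)}
A semisimple algebra of analytic fields vanishing at $0$ is analytically linearizable \cite{GS}, so we may assume that $Y_j=A_jx$. The set $T_0^*\R^k\setminus0$ lies in $\Sigma$. Hence (B) shows that the group generated by the $e^{\tau A_j}$ is bounded. It therefore preserves a Euclidean norm, which is (iv). Rotations satisfy (R) with $W_{jl}=0$, and this gives (ii).

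\section{Proof in the case of one vector field}

If $Y=a(x)Ax$ with $A$ skew and $a(0)\ne0$, then $\{|\xi|^2,Y\}=a^{-1}\{|\xi|^2,a\}Y$. So (R) holds, and (iv) implies (ii).

Assume now (B), and let $A=Y'(0)$. As in case (c), $e^{\tau A}$ is bounded. We may thus take $A$ skew, and its rank is at least $2$. Let $\phi_\tau$ be the flow of $Y$. By (B), orbits starting near $0$ stay near $0$. By duality, for small $x$ with $Y(x)\ne0$ the maps
\begin{equation}\label{tr}
d\phi_\tau:\ \R^k/\R Y(x)\longrightarrow\R^k/\R Y(\phi_\tau x)
\end{equation}
and their inverses are uniformly bounded. These properties survive changes of coordinates and multiplication of $Y$ by a nonvanishing function.

\subsection{The formal normal form}
Let $Ax+\sum_{n\ge2}R_n$ be a Poincar\'e--Dulac normal form of $Y$. Each $R_n$ is homogeneous of degree $n$ and commutes with $Ax$. We show by induction that $R_n=c_n(x)Ax$ with $c_n$ a polynomial.

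Suppose this is known below degree $n$. Normalize to order $n$ and divide by $1+\sum_{j<n}c_j$. Then $Y=Ax+R_n+O(|x|^{n+1})$. As $r\to0$, the functions
$$r^{-1}e^{-\tau r^{1-n}A}\phi_{\tau r^{1-n}}(rx)$$
solve $\dot y=R_n(y)+O(r)$, the error being $O(r)$ in $C^1$ on compact sets. They therefore converge in $C^1$ to the flow $y=\Phi_\tau(x)$ of $R_n$, as long as it exists.

Fix $x$ with $Ax\ne0$. Then $Ay=d\Phi_\tau Ax\ne0$. By \eqref{tr}, the maps $d\Phi_\tau:\R^k/\R Ax\to\R^k/\R Ay$ and their inverses are bounded uniformly in $\tau$. The flow property and homogeneity give
$$d\Phi_\tau R_n(x)=R_n(y),\qquad d\Phi_\tau x=y+(n-1)\tau R_n(y).$$
Since $y\perp Ay$, the function $p(\tau)=|y|$ satisfies
$$|p'|\le C,\qquad|p+(n-1)\tau p'|\le C.$$
By the first inequality $y$ exists for all $\tau>0$. By the second it is bounded. So $\tau R_n(y)$ is bounded modulo $Ay$. Applying $d\Phi_\tau^{-1}$ and letting $\tau\to\infty$, we find that $R_n(x)$ is parallel to $Ax$.

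Two components of $Ax$ are coprime linear forms, so $R_n=c_nAx$ with $c_n$ a polynomial. The normal form is thus $\hat a(x)Ax$, with $\hat a$ a formal series and $\hat a(0)=1$.

\subsection{Compact orbits}
Suppose that all orbits near $0$ are compact. We show that the eigenvalues of $A$ are commensurable.

By the normal form, the ideal of the components of $Y$ is generated by $\operatorname{rank}A$ of them, with independent differentials. This holds formally, hence analytically. So the zero set $\mathcal N$ of $Y$ is a manifold, and $|Y|$ is comparable to the distance to $\mathcal N$.

For $z\in\mathcal N$ put $a(z)=(\operatorname{tr}Y'(z)^2/\operatorname{tr}A^2)^{1/2}$. The minimal polynomial of $A$ annihilates $Y'(z)/a(z)$, again because it does so formally. Let $\pi_\lambda(z)$ be the spectral projections of this matrix. They are analytic in $z$, and $Y'(z)$ is skew for the quadratic form $\sum_\lambda|\pi_\lambda(z)v|^2$. Extend this form to a smooth metric $g$. The Lie derivative $L_Yg$ vanishes on $\mathcal N$, so it is $O(|Y|)$. Hence the form $\alpha=g(Y,\cdot)/g(Y,Y)$ satisfies, off $\mathcal N$,
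$$\alpha(Y)=1,\qquad(L_Y\alpha)(Y)=0,\qquad|L_Y\alpha|\le C.$$

By the argument of \S\ref{hol}, the return map of each nontrivial orbit has finite order. Let $T(x)$ be this order times the least period of $x$. Locally $T$ is an iterated return time, so it is analytic off $\mathcal N$. Differentiating $\phi_{T(x)}(x)=x$ and using \eqref{tr}, we obtain
$$|dT(v)|=\Big|\int_0^T(L_Y\alpha)(d\phi_\tau v)\,d\tau\Big|\le CT|v|.$$
Choose $v$ with a nonzero component in each eigenspace of $A$. Then $\log T(rv)$ is Lipschitz for small $r>0$, so $T(rv)$ tends to some $T_0\in(0,\infty)$. In the limit $e^{T_0A}v=v$. Hence all eigenvalues lie in $(2\pi i/T_0)\mathbb Z$.

\subsection{Convergence}
Commensurable eigenvalues satisfy Bruno's condition, and those of a skew matrix of size $k\le3$ are commensurable. So the condition holds under each alternative of (a).

Bruno's theorem \cite{Br} states that under this condition a field with formal normal form $\hat a(x)Ax$ has a convergent normalization $\Phi$ tangent to the identity. Thus $Y=aS$, where $S=\Phi^*(Ax)$ and $a$ are holomorphic, $Sa=0$ and $a(0)=1$. The field $S$ is the semisimple part in the Jordan decomposition of $Y$. By uniqueness it is real, and hence so is $a$. Since $S\Phi=A\Phi$, the real coordinates $\operatorname{Re}\Phi$ also linearize $S$. This gives (iv) and completes the proof of Theorem \ref{main}.

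\section{Remarks on the hypotheses and on Treves' conjecture}\label{rem}

Treves \cite{T} proposed that global analytic hypoellipticity is governed by relative compactness of Hamilton leaves. Theorem \ref{nec}, with $K=M$ compact, shows that this is necessary for the leaves considered here, with a bound that is uniform over all leaves.

Theorem \ref{main} also decides when compactness of the leaves in the base is enough. For a regular foliation of a closed manifold by compact leaves of codimension at most two, the holonomy is always finite \cite{EMS}. There the commutation hypothesis of \cite{BDT} can simply be omitted. On the other hand, Thurston's analytic foliation of a closed $5$-manifold by circles of unbounded length \cite{Su} has a leaf with infinite holonomy. No operator \eqref{P} built on it is analytic hypoelliptic at $K=M$.

Compactness of the leaves is not necessary. For example, Theorem \ref{suff} applies to Carri\`ere's Riemannian flow on a hyperbolic torus bundle \cite{C}. Its orbits are noncompact, and no quadratic relation $\{g^*,Y\}=cY^2$ holds. Indeed, such a relation would make $Y$ a Killing field once $g$ is rescaled along $Y$, whereas this flow is not isometric.

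Finally, we have not characterized analytic hypoellipticity for all involutive systems. Case (a) leaves out noncompact orbits whose frequencies violate Bruno's condition. Noncompact leaves of regular foliations, and singular foliations other than those in (a) and (c), are covered only by Theorems \ref{suff} and \ref{nec}. At degenerate zeros the equivalence in Theorem \ref{main} is actually false. By \cite{BM}, the operator $\partial_t^2+t^2\partial_x^2+x^4\partial_x^2$, which has the form \eqref{P} with $Y=x^2\partial_x$, has optimal Gevrey exponent $4/3$. So (i) holds for this field and (ii) does not.

\begin{thebibliography}{99}
\bibitem{BC} A. Bove and G. Chinni, \emph{On a class of globally analytic hypoelliptic sums of squares}, arXiv:2201.09443.
\bibitem{BDT} A. Bove, M. Derridj and D. S. Tartakoff, \emph{Analytic hypoellipticity for a class of sums of squares of vector fields with non-symplectic characteristic variety}, arXiv:math/0504159.
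\bibitem{BM} A. Bove and M. Mughetti, \emph{Optimal Gevrey regularity for certain sums of squares in two variables}, Ann. Sc. Norm. Super. Pisa (5) 25 (2024), 1877--1966.
\bibitem{BT} A. Bove and D. S. Tartakoff, \emph{Analytic hypoellipticity at non-symplectic Poisson--Treves strata for sums of squares of vector fields}, arXiv:math/0609777.
\bibitem{BRC} N. Braun Rodrigues and G. Chinni, \emph{On a class of globally analytic hypoelliptic operators with non-negative characteristic form}, arXiv:2503.07318.
\bibitem{Br} A. D. Bruno, \emph{Analytical form of differential equations}, Trans. Moscow Math. Soc. 25 (1971), 131--288; 26 (1972), 199--239.
\bibitem{C} Y. Carri\`ere, \emph{Flots riemanniens}, Ast\'erisque 116 (1984), 31--52.
\bibitem{CH} P. D. Cordaro and N. Hanges, \emph{Symplectic strata and analytic hypoellipticity}, in Phase Space Analysis of Partial Differential Equations, Birkh\"auser, 2006.
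\bibitem{CHi} P. D. Cordaro and A. A. Himonas, \emph{Global analytic hypoellipticity of a class of degenerate elliptic operators on the torus}, Math. Res. Lett. 1 (1994), 501--510.
\bibitem{DZ} M. Derridj and C. Zuily, \emph{Sur la r\'egularit\'e Gevrey des op\'erateurs de H\"ormander}, J. Math. Pures Appl. 52 (1973), 309--336.
\bibitem{EMS} R. Edwards, K. Millett and D. Sullivan, \emph{Foliations with all leaves compact}, Topology 16 (1977), 13--32.
\bibitem{GSS} A. Grigis, P. Schapira and J. Sj\"ostrand, \emph{Propagation de singularit\'es analytiques pour des op\'erateurs \`a caract\'eristiques multiples}, C. R. Acad. Sci. Paris 293 (1981), 397--400.
\bibitem{GS} V. Guillemin and S. Sternberg, \emph{Remarks on a paper of Hermann}, Trans. Amer. Math. Soc. 130 (1968), 110--116.
\bibitem{H} N. Hanges, \emph{Analytic regularity for an operator with Treves curves}, J. Funct. Anal. 210 (2004), 295--320.
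\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{KN} T. Kotake and M. S. Narasimhan, \emph{Regularity theorems for fractional powers of a linear elliptic operator}, Bull. Soc. Math. France 90 (1962), 449--471.
\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications III}, Springer, 1973.
\bibitem{M1} G. M\'etivier, \emph{Une classe d'op\'erateurs non hypoelliptiques analytiques}, Indiana Univ. Math. J. 29 (1980), 823--860.
\bibitem{M2} G. M\'etivier, \emph{Non-hypoellipticit\'e analytique pour $D_x^2+(x^2+y^2)D_y^2$}, C. R. Acad. Sci. Paris 292 (1981), 401--404.
\bibitem{NS} H. Nahari and T. Strobl, \emph{Singular Riemannian foliations and $\mathcal I$-Poisson manifolds}, preprint, 2022.
\bibitem{Sj} J. Sj\"ostrand, \emph{Analytic wavefront sets and operators with multiple characteristics}, Hokkaido Math. J. 12 (1983), 392--433.
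\bibitem{Su} D. Sullivan, \emph{A counterexample to the periodic orbit conjecture}, Publ. Math. IH\'ES 46 (1976), 5--14.
\bibitem{T} F. Treves, \emph{On the analyticity of solutions of sums of squares of vector fields}, in Phase Space Analysis of Partial Differential Equations, Birkh\"auser, 2006, 315--329.
\bibitem{Z} M. Zworski, \emph{Semiclassical Analysis}, Amer. Math. Soc., 2012.
\end{thebibliography}
\end{document}
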